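\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ands}{\quad\mbox{and}\quad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rank reduction for the Leech equation]{Rank reduction for the Leech
equation: A proof without spectral factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Leech equation, Toeplitz operators, shorted operators, rational
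matrix functions}

\begin{abstract}
A short proof is given of the theorem of S.~ter Horst that reduces the Leech
equation with rational matrix data to a problem of finite rank. The auxiliary
function in that theorem is read off from a pair of orthogonal projections.
Neither an outer spectral factor nor the Beurling--Lax theorem is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{S:intro}

Let $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$ be bounded
analytic matrix functions on the open unit disc $\BD$, with Toeplitz operators
$T_G$, $T_K$ and Hankel operators $H_G$, $H_K$; the notation is explained in
Section \ref{S:prelim}. The Leech problem asks for
$X\in H^\infty_{p\times q}$ with
\begin{equation}\label{Leech}
GX=K \ands \|X\|_\infty\leq 1.
\end{equation}
By Leech's theorem \cite{L14}, it is solvable precisely when
\begin{equation}\label{defT}
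T:=T_GT_G^*-T_KT_K^*\geq 0.
\end{equation}
The `lurking isometry' method of Ball and Trent \cite{BT98} produces a solution
as the transfer function of a system whose state space has dimension $\rank T$.
For rational data one would like a rational solution, but even then $\rank T$
is usually infinite.

Trent \cite{T13} obtained rational solutions by passing to polynomial data.
Ter Horst \cite{tH13} showed that one can instead append at most $m$ columns to
$K$ in such a way that \eqref{defT} is preserved and the rank becomes at most
the dimension of
\[
\sN:=\overline{\im H_G+\im H_K}.
\]
The proof in \cite{tH13} starts from an outer spectral factor $\Phi$ of the
function
\begin{equation}\label{defR}
R:=GG^*-KK^*
\end{equation}
on the unit circle. The Beurling--Lax theorem, applied to the inverse image of
$\sN$ under $T_\Phi^*$, gives an inner function $\Theta$, and the new columns
are those of $\Phi^*\Theta$. Their analyticity is derived from a study of
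$\im H_\Phi$. Positivity and the rank bound come from Toeplitz--Hankel product
formulas and a lemma on block operator matrices; see
\cite[Section 2 and Lemma 4.1]{tH13}. The only later proof we know of, by
Frazho, ter Horst and Kaashoek \cite{FtHK14}, carries out the same steps in
state space form for rational data.

In the present paper the new columns are obtained directly from $T$. Write $S$
for the shift on the Hardy space $H^2_m$. The construction is as follows.
\begin{itemize}
\item[1.] Put $Q=T^{1/2}$ and $\sL=H^2_m\ominus\sN$. Then $S\sL\subset\sL$.
\item[2.] Choose an orthonormal basis $e_1,\ldots,e_k$ of
$\sE:=\overline{Q\sL}\ominus\overline{QS\sL}$. Here $k\leq m$.
\item[3.] Let $F=[\,Qe_1\ \cdots\ Qe_k\,]$.
\end{itemize}
The columns of $F$ lie in $H^2_m$, so $F$ is analytic by construction. In
Section \ref{S:proof} we check the assertions in Steps 1 and 2 and show that
$T_FT_F^*=QPQ$, where $P$ is the orthogonal projection onto $\overline{Q\sL}$.
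Both parts of the following theorem can be read off from this formula.

\begin{thm}\label{T:main}
Let $G\in H^\infty_{m\times p}$ and $K\in H^\infty_{m\times q}$ satisfy
\eqref{defT}. Then there are $k\leq m$ and $F\in H^\infty_{m\times k}$ for
which
\begin{itemize}
\item[\textup{(i)}] $T_GT_G^*-T_KT_K^*-T_FT_F^*\geq0$;
\item[\textup{(ii)}] the range of this operator lies in $\sN$, and hence
\[
\rank\big(T_GT_G^*-T_KT_K^*-T_FT_F^*\big)
\leq\dim\big(\overline{\im H_G+\im H_K}\big).
\]
\end{itemize}
\end{thm}

This is the main result of \cite{tH13}, Theorem 0.1 there, without the
hypothesis that $R$ has an outer spectral factor. That hypothesis is automatic
for rational data, so the gain lies mainly in the proof, which needs only
orthogonal projections, Fourier coefficients and the reproducing kernel of
$H^2_m$. When $\Phi$ does exist, our $F$ equals $\Phi^*\Theta$ for a suitable
basis in Step 2. Thus the particular function used in \cite{tH13} is covered as
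well.

For rational data $\dim\sN$ is the McMillan degree $\delta([\,G\ K\,])$. As
explained in \cite{tH13}, the Ball--Trent method applied to $G$ and
$[\,K\ F\,]$ then yields a rational solution of \eqref{Leech} of at most this
degree. The following further properties of $F$, known from
\cite[Theorem 0.2]{tH13} and \cite[Theorem 1.1]{FtHK14}, also follow quickly
from the construction above.

\begin{thm}\label{T:rat}
Let $G$ and $K$ in Theorem \ref{T:main} be rational, and let $F$ be given by
Steps \textup{1--3}. Then $F$ is rational,
$\delta([\,G\ K\ F\,])=\delta([\,G\ K\,])$, $FF^*=R$ on the unit circle, and
\begin{equation}\label{TvsH}
T_GT_G^*-T_KT_K^*-T_FT_F^*=H_KH_K^*+H_FH_F^*-H_GH_G^*.
\end{equation}
\end{thm}

The ideas behind our proof are classical. The operator $Q(I-P)Q$ is Kre\u{\i}n's
shorted operator, or Schur complement, of $T$ on $\sN$; see \cite{K47,AT75}.
Studying a positive Toeplitz operator through the isometry
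$T^{1/2}x\mapsto T^{1/2}Sx$ is the method of Lowdenslager \cite{L63} and
Rosenblum \cite{R68}, and Dritschel and Woerdeman \cite{DW05} construct
spectral factors by comparing successive Schur complements. Both methods are
surveyed in \cite{DR10}. Savchuk and Schm\"udgen \cite{SS10} combine a Schur
complement with the Fej\'er--Riesz theorem to factor operators of the kind that
\eqref{defT} gives for polynomial data. Finally, the wandering subspace count
and the use of kernel functions below are familiar from proofs of Beurling type
theorems, cf.\ \cite{H61,MT00}. What we add is the observation that $T$,
although in general not Toeplitz, commutes with $S$ on $\sL$, and that this
alone suffices for Theorem \ref{T:main}. No result from these papers is assumed.

Four sections follow. Section \ref{S:prelim} fixes notation, and Section
\ref{S:proof} contains the entire proof of Theorem \ref{T:main}. Rational data
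are treated in Section \ref{S:rat}. The appendix identifies $F$ with the
function of \cite{tH13}.

\section{Preliminaries}\label{S:prelim}

We regard the Hardy space $H^2_m$ of $\BC^m$-valued functions on $\BD$ as a
subspace of the Lebesgue space $L^2_m$ on the unit circle $\BT$, and identify
it with $\ell^2_+(\BC^m)$ through Taylor coefficients. The shift is given by
$(Sx)(z)=zx(z)$. Subspaces are closed. We allow a matrix function $F$ to have
no columns, in which case $T_FT_F^*=0$; such an $F$ may be replaced by one zero
column.

Let $V(z)=\sum_{n\geq0}z^nV_n$ belong to $H^\infty_{m\times p}$, and let $V^*$
be its pointwise adjoint on $\BT$. The Toeplitz operator $T_V:H^2_p\to H^2_m$
is multiplication by $V$, so $T_V^*x$ is the orthogonal projection of $V^*x$
onto $H^2_p$. The Hankel operator $H_V:H^2_p\to H^2_m$ has block matrix
$[V_{i+j+1}]_{i,j\geq0}$. The $j$-th entry of $H_V^*x$ is
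$\sum_{i\geq0}V_{i+j+1}^*x_i$, which is the Fourier coefficient of $V^*x$ of
index $-j-1$. Therefore
\begin{equation}\label{kerH}
\kr H_V^*=\{x\in H^2_m\mid V^*x\in H^2_p\},\ands
T_VT_V^*x=VV^*x\quad(x\in\kr H_V^*).
\end{equation}

For $w\in\BD$ and a vector $u$, put $\kappa_{w,u}(z)=(1-\bar wz)^{-1}u$. Then
$\ip{x}{\kappa_{w,u}}=\ip{x(w)}{u}$ for $x\in H^2_m$ and $u\in\BC^m$.
Consequently these kernel functions have dense span in $H^2_m$, and
\begin{equation}\label{kernels}
S^*\kappa_{w,u}=\bar w\,\kappa_{w,u},\qquad
T_V^*\kappa_{w,u}=\kappa_{w,V(w)^*u},\qquad
\ip{\kappa_{w,u}}{\kappa_{z,v}}=\frac{\ip{u}{v}}{1-z\bar w}.
\end{equation}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

The argument rests on one proposition, in which $G$ and $K$ play no role.

\begin{prop}\label{P:key}
Let $T$ be a positive operator on $H^2_m$, and let $\sL\subset H^2_m$ be a
subspace with
\begin{equation}\label{commute}
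S\sL\subset\sL\ands TSx=STx\quad(x\in\sL).
\end{equation}
Put $Q=T^{1/2}$, and let $P$ be the orthogonal projection onto
$\overline{Q\sL}$. Then $\sE=\overline{Q\sL}\ominus\overline{QS\sL}$ has
dimension $k\leq m$. For any orthonormal basis $e_1,\ldots,e_k$ of $\sE$, the
function $F=[\,Qe_1\ \cdots\ Qe_k\,]$ belongs to $H^\infty_{m\times k}$, and
\[
T_FT_F^*=QPQ.
\]
\end{prop}

\begin{proof}[\bf Proof.]
Let $P_1$ be the orthogonal projection onto $\overline{QS\sL}$, so that $P-P_1$
projects onto $\sE$.

We first bound $\dim\sE$. Let $x_1,\ldots,x_l$ be orthonormal in
$\sW=\sL\ominus S\sL$. Then $\ip{S^nx_i}{x_j}=0$ for all $i,j$ and all
$n\geq1$, so the integrable function $\zeta\mapsto\ip{x_i(\zeta)}{x_j(\zeta)}$
has the same Fourier coefficients as the constant $\delta_{ij}$. Hence
$x_1(\zeta),\ldots,x_l(\zeta)$ are orthonormal in $\BC^m$ for almost every
$\zeta\in\BT$, and so $\dim\sW\leq m$. Since $(P-P_1)Q\sW=(P-P_1)Q\sL$ is dense
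in $\sE$, we get $k\leq m$.

Next we compare $P_1$ with $P$. For $x\in\sL$ and $y\in H^2_m$, condition
\eqref{commute} gives
\[
\|QSx\|^2=\ip{STx}{Sx}=\|Qx\|^2\ands
\ip{Qy}{QSx}=\ip{y}{STx}=\ip{QS^*y}{Qx}.
\]
Therefore
\[
\|P_1Qy\|=\sup_{x\in\sL,\ \|QSx\|\leq1}|\ip{Qy}{QSx}|
=\sup_{x\in\sL,\ \|Qx\|\leq1}|\ip{QS^*y}{Qx}|=\|PQS^*y\|.
\]
With $B=QPQ$, this says that $QP_1Q=SBS^*$. Thus
\begin{equation}\label{Stein}
B-SBS^*=Q(P-P_1)Q=\sum_{j=1}^k\ip{\,\cdot\,}{Qe_j}\,Qe_j.
\end{equation}

Finally, apply \eqref{Stein} to $\kappa_{w,u}$ and take the inner product with
$\kappa_{z,v}$. Since $\ip{\kappa_{w,u}}{Qe_j}$ is the $j$-th entry of
$F(w)^*u$, the result is
\begin{equation}\label{Bkernel}
(1-z\bar w)\ip{B\kappa_{w,u}}{\kappa_{z,v}}=\ip{F(w)^*u}{F(z)^*v}
\qquad(z,w\in\BD,\ u,v\in\BC^m).
\end{equation}
Taking $z=w$ and $v=u$ gives $\|F(w)^*u\|^2\leq\|B\|\,\|u\|^2$, so
$F\in H^\infty_{m\times k}$. By \eqref{kernels}, the identity \eqref{Bkernel}
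also holds with $T_FT_F^*$ in place of $B$. The kernel functions have dense
span, and hence $B=T_FT_F^*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}.]
Define $T$ by \eqref{defT} and $R$ by \eqref{defR}, and let
$\sL=H^2_m\ominus\sN=\kr H_G^*\cap\kr H_K^*$. By \eqref{kerH},
\begin{equation}\label{TisR}
\sL=\{x\in H^2_m\mid G^*x\in H^2_p,\ K^*x\in H^2_q\}\ands
Tx=Rx\quad(x\in\sL).
\end{equation}
The first formula shows that $S\sL\subset\sL$, and the second then gives
$TSx=zRx=STx$ for $x\in\sL$. So Proposition \ref{P:key} provides
$F\in H^\infty_{m\times k}$, with $k\leq m$, such that
\[
T-T_FT_F^*=Q(I-P)Q.
\]
This operator is positive. It vanishes on $\sL$, because $Q\sL\subset\im P$.
Being selfadjoint, it has its range in $\sL^\perp=\sN$.
\end{proof}

\section{The case of rational data}\label{S:rat}

Two standard facts about $V\in H^\infty_{m\times p}$ are used in this section.
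The first is Kronecker's theorem: $H_V$ has finite rank if and only if $V$ is
rational, and the rank is then the McMillan degree $\delta(V)$. The second is
the identity
\begin{equation}\label{TH}
T_{VV^*}=T_VT_V^*+H_VH_V^*,
\end{equation}
where $T_{VV^*}$ is the compression to $H^2_m$ of multiplication by $VV^*$; see
\cite[Proposition 2.14]{BS90}.

\begin{proof}[\bf Proof of Theorem \ref{T:rat}.]
Let $x\in\sL$ and $n\geq1$. The Fourier coefficient of index $-n$ of the $j$-th
entry of $F^*x$ is $\ip{S^nx}{Qe_j}=\ip{QS^nx}{e_j}$, which is zero because
$e_j\perp QS\sL$. By \eqref{kerH} we obtain $\sL\subset\kr H_F^*$, that is,
$\im H_F\subset\sN$. So the Hankel operators of $[\,G\ K\ F\,]$ and
$[\,G\ K\,]$ have the same finite dimensional range $\sN$. The first two claims
now follow from Kronecker's theorem.

For $x\in\sL$ we have $FF^*x=T_FT_F^*x=Tx=Rx$, by \eqref{kerH} and the proof of
Theorem \ref{T:main}. On $\BT$ the entries of $G^*$ and $K^*$ are rational
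functions; let the polynomial $d\neq0$ be a common denominator. Then $du\in\sL$
for every $u\in\BC^m$, by \eqref{TisR}. Hence $d\,(FF^*-R)=0$, and so $FF^*=R$.
Applying \eqref{TH} to the three terms of $GG^*-KK^*-FF^*=0$ gives
\eqref{TvsH}.
\end{proof}

The next example illustrates the construction and shows that the rank bound can
be best possible.

\begin{example}
Take $m=1$, $G(z)=[\,2\ \ z\,]$ and $K(z)=1$. In the basis $1,z,z^2,\ldots$ we
have $T=\operatorname{diag}(3,4,4,\ldots)$, and $\sN$ consists of the
constants. Thus $Q\sL=zH^2_1$ and $QS\sL=z^2H^2_1$. We may take $e_1=z$, which
gives
\[
F(z)=2z\ands T-T_FT_F^*=\operatorname{diag}(3,0,0,\ldots).
\]
The rank is $1=\dim\sN$. No scalar function $f\in H^\infty$ achieves rank zero,
since $T_fT_f^*-ST_fT_f^*S^*=T_f(I-SS^*)T_f^*$ has rank at most one, whereas
$T-STS^*=\operatorname{diag}(3,1,0,\ldots)$.
\end{example}

\section{Appendix}\label{S:appendix}

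Here we show that Steps 1--3 reproduce the function of \cite{tH13}. The
preceding proofs do not depend on this.

\begin{prop}\label{P:same}
Assume \eqref{defT}, and suppose that $R=\Phi^*\Phi$ with
$\Phi\in H^\infty_{r\times m}$. Put
$\sM_\Phi=\{f\in H^2_r\mid T_\Phi^*f\in\sN\}$, and let
$\Theta\in H^\infty_{r\times l}$ be an inner function with
$\Theta H^2_l=\sM_\Phi^\perp$. Then $l=k$, and $F=\Phi^*\Theta$ for a suitable
orthonormal basis of $\sE$. In particular, $\Phi^*\Theta$ belongs to
$H^\infty_{m\times k}$ and satisfies \textup{(i)} and \textup{(ii)} of Theorem
\ref{T:main}.
\end{prop}

\begin{proof}[\bf Proof.]
Since $\sN=\sL^\perp$, we have $\sM_\Phi=(\Phi\sL)^\perp$. Hence
$\Theta H^2_l=\overline{\Phi\sL}$ and $z\Theta H^2_l=\overline{\Phi S\sL}$. By
\eqref{TisR}, $\|\Phi x\|^2=\ip{Rx}{x}=\|Qx\|^2$ for $x\in\sL$. So
$\Phi x\mapsto Qx$ extends to a unitary operator $U$ from $\Theta H^2_l$ onto
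$\overline{Q\sL}$, which maps $z\Theta H^2_l$ onto $\overline{QS\sL}$. The
columns $\theta_1,\ldots,\theta_l$ of $\Theta$ form an orthonormal basis of
$\Theta H^2_l\ominus z\Theta H^2_l$. Therefore the vectors $e_j=U\theta_j$ form
an orthonormal basis of $\sE$, and $l=k$.

For $x\in\sL$ we have $QU\Phi x=Tx=\Phi^*\Phi x$. By continuity, $QUg=\Phi^*g$
in $L^2_m$ for all $g\in\Theta H^2_l$. Taking $g=\theta_j$ gives
$Qe_j=\Phi^*\theta_j$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT75}
W.N. Anderson, Jr. and G.E. Trapp, Shorted operators. II,
\emph{SIAM J. Appl. Math.} \textbf{28} (1975), 60--71.

\bibitem{BT98}
J.A. Ball and T.T. Trent, Unitary colligations, reproducing kernel Hilbert
spaces, and Nevanlinna--Pick interpolation in several variables,
\emph{J. Funct. Anal.} \textbf{157} (1998), 1--61.

\bibitem{BS90}
A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz operators},
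Springer, Berlin, 1990.

\bibitem{DR10}
M.A. Dritschel and J. Rovnyak, The operator Fej\'er--Riesz theorem, in:
\emph{A glimpse at Hilbert space operators}, Oper. Theory Adv. Appl.
\textbf{207}, Birkh\"auser, Basel, 2010; arXiv:0903.3639.

\bibitem{DW05}
M.A. Dritschel and H.J. Woerdeman, Outer factorizations in one and several
variables, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 4661--4679;
arXiv:math/0403099.

\bibitem{FtHK14}
A.E. Frazho, S. ter Horst and M.A. Kaashoek, State space formulas for stable
rational matrix solutions of a Leech problem, \emph{Indag. Math.} \textbf{25}
(2014), 250--274; arXiv:1408.2143.

\bibitem{H61}
P.R. Halmos, Shifts on Hilbert spaces, \emph{J. Reine Angew. Math.}
\textbf{208} (1961), 102--112.

\bibitem{tH13}
S. ter Horst, Rational matrix solutions to the Leech equation: The Ball--Trent
approach revisited, \emph{J. Math. Anal. Appl.} \textbf{408} (2013), 335--344;
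arXiv:1301.5116.

\bibitem{K47}
M.G. Kre\u{\i}n, The theory of self-adjoint extensions of semi-bounded
Hermitian transformations and its applications. I, \emph{Mat. Sbornik}
\textbf{20} (1947), 431--495.

\bibitem{L14}
R.B. Leech, Factorization of analytic functions and operator inequalities,
\emph{Integral Equations Operator Theory} \textbf{78} (2014), 71--73.

\bibitem{L63}
D. Lowdenslager, On factoring matrix valued functions, \emph{Ann. of Math.}
\textbf{78} (1963), 450--454.

\bibitem{MT00}
S. McCullough and T.T. Trent, Invariant subspaces and Nevanlinna--Pick kernels,
\emph{J. Funct. Anal.} \textbf{178} (2000), 226--249.

\bibitem{R68}
M. Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem,
\emph{J. Math. Anal. Appl.} \textbf{23} (1968), 139--147.

\bibitem{SS10}
Y. Savchuk and K. Schm\"udgen, A noncommutative version of the Fej\'er--Riesz
theorem, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 1243--1248;
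arXiv:0908.3805.

\bibitem{T13}
T.T. Trent, A constructive proof of the Leech theorem for rational matrix
functions, \emph{Integral Equations Operator Theory} \textbf{75} (2013),
39--48.

\end{thebibliography}

\end{document}
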